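\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\e{\varepsilon}
\newcommand\nil{[\,]}
\newcommand\To{\Rightarrow}
\newcommand\pop[1]{\langle #1\rangle}
\newcommand\spn{\mathrm{sp}}
\newcommand\size[1]{\|#1\|}
\newcommand\case[1]{\textbf{#1}}

\title{Full Abstraction for Quantitative Types\\ in the Functional Machine Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Functional Machine Calculus (FMC) is a lambda-calculus with sequencing and several argument stacks, called locations, that encode effects. Heijltjes (2025) gave it a system of weak quantitative types, and proved that typeability, spine normalization, and machine termination coincide.

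We extend this theorem from single terms to pairs of terms. With two or more locations, inclusion of typings, simulation of spine normal forms, and contextual approximation coincide, so that the type system is fully abstract. With weights included, it characterizes contextual improvement, for any non-negative pricing of the machine instructions. The bound of two locations is sharp. With one location full abstraction fails, and equivalence of normal forms becomes coNP-hard. The failure is due entirely to uninhabited types: restricting to a decidable set of typings gives full abstraction for every non-empty set of locations.
\end{abstract}

\section{Introduction}

The Functional Machine Calculus (FMC)~\cite{BHM,H22} reads $\lambda$-terms as programs for a stack machine. It obtains effects by giving that machine several stacks, or \emph{locations}, together with sequencing and skip. Heijltjes~\cite{H25} equipped it with non-idempotent intersection types, or \emph{quantitative} types. His main theorem for the weak type system~\cite[Theorem~20]{H25} identifies three properties of a term: it has a type, it has a spine normal form, and it runs to completion on some input. The weight of a suitable derivation is moreover the length of the run. This paper shows that the same types determine when one term may replace another in every program, and when it does so at no extra cost.

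Such \emph{full abstraction} fails for the corresponding types in the $\lambda$-calculus. There, inclusion of typings is the order on B\"ohm trees up to $\eta$-reduction~\cite{BMR}, whereas contexts that observe head normalization identify trees up to infinite $\eta$-expansion~\cite{Hyland,Wadsworth}. The gap may be closed by changing the model~\cite{BMR,Manzonetto} or by strengthening the observer. Dezani-Ciancaglini, Intrigila, and Venturini-Zilli separate B\"ohm trees using non-deterministic choice and numerals~\cite{DIV}. Accattoli, Lancelot, Manzonetto, and Vanoni do so by counting the interactions between a term and its context~\cite{ALMV}. In the work closest to ours, Lancelot, Manzonetto, McCusker, and Vanoni prove that the resulting improvement preorder on $\lambda$-terms coincides with inclusion of typings and with the tree order~\cite{LMMV}.

Interaction counts leave out the internal steps of a term. For improvement in the sense of Sands~\cite{Sands}, which includes them, Ghica's slot games are fully abstract for a typed concurrent Algol~\cite{Ghica}. For the FMC, Barrett, Heijltjes, and McCusker study machine equivalence of simply-typed terms~\cite{BHM}. We know of no characterization of contextual equivalence or improvement for the untyped calculus. One obstacle is that some quantitative types have no inhabitant~\cite[Proposition~17]{H25}, so that a typing may describe an interaction that no program can carry out.

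Our main result is Theorem~\ref{thm:main}. Given at least two locations, it states that the following are equivalent for arbitrary terms $M$ and $N$:
\begin{enumerate}
\item every typing of $M$ is a typing of $N$, with no greater weight;
\item the spine normal form of $N$ simulates that of $M$, hereditarily and at no greater cost;
\item every program that terminates with $M$ terminates with $N$, at no greater cost.
\end{enumerate}
No location is reserved for the context, and the prices of instructions are arbitrary, with price zero giving ordinary contextual approximation. The theorem also allows the emptiness of any chosen stacks to be unobservable, and in that form its instance $N=\Omega$ is Heijltjes's theorem. Section~\ref{sec:single} shows that with one location, whose emptiness is observable, the equivalence is false. Theorem~\ref{thm:realizable} restores the equivalence of (1) and (3), without any condition on the number of locations, by keeping only those typings that a closed environment can realize. Section~\ref{sec:trees} draws consequences, among them that adding just sequencing and skip to the $\lambda$-calculus lets termination distinguish exactly the B\"ohm trees.

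Several techniques are adapted from earlier work. Our simulation is a normal form simulation in the style of Lassen~\cite{Lassen}, with costs recorded as in clocked B\"ohm trees~\cite{EHKP}. The context lemma follows Mason and Talcott~\cite{MT} and Moran and Sands~\cite{MS}. Telling variables apart by widely spaced arities goes back to the proof of B\"ohm's theorem (see~\cite[Chapter~10]{Barendregt}). Combining typeability with inhabitation, and deciding the latter by a search through normal forms, are ideas of Bucciarelli, Kesner, and Ronchi Della Rocca~\cite{BKR18,BKR21}. Proofs that are routine inductions are given in the Appendix.

\section{The Functional Machine Calculus}
\label{sec:FMC}

This section recalls the calculus and the weak type system of~\cite{H25}, and adds prices. Fix a non-empty set $A$ of \emph{locations}, finite or infinite. All terms and contexts take their locations from $A$.

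\begin{definition}[Syntax]
\emph{Terms} are variables, pops, pushes, skip, and sequences:
\[
M,N~::=~x~\mid~a\pop x.M~\mid~[N]a.M~\mid~\star~\mid~M;N\qquad(a\in A)
\]
The pop binds $x$. We fix $\Omega=[a\pop x.[x]a.x]a.\,a\pop x.[x]a.x$ for some $a\in A$.
\end{definition}

A \emph{memory} of terms, variables, or types gives a stack for each location, with finitely many entries in total. Its \emph{dimension} $|S|:A\to\mathbb N$ lists the heights of the stacks. The letters $f,g$ range over dimensions, and $f$ is \emph{on} $B\subseteq A$ if it is zero outside $B$. We write $\e$ for the empty memory, $S\,T$ for $T$ placed on top of $S$ at each location, $M_a$ for the single entry $M$ at $a$, and $M^f$ for the memory of dimension $f$ filled with $M$. A \emph{pattern} $X$ is a memory of distinct variables. The term $[S].M$ pushes all of $S$, and $\pop X.M$ pops the top $|X|$ entries into $X$.

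\begin{definition}[Abstract machine]
A \emph{state} $(S,M,K)$ consists of a memory of terms, a term, and a list $K$ of terms, the continuation. The steps are:
\[
\begin{aligned}
(S,[N]a.M,K)&\to(S\,N_a,M,K) & (S,M;N,K)&\to(S,M,N\,K)\\
(S\,N_a,a\pop x.M,K)&\to(S,\{N/x\}M,K)\qquad & (S,\star,M\,K)&\to(S,M,K)
\end{aligned}
\]
A state \emph{succeeds} if it runs to a \emph{final} state $(T,\star,\e)$.
\end{definition}

Fix a \emph{price}, a non-negative real number, for skip, for sequencing, and for the push and the pop on each location. The \emph{cost} of a successful run adds up the price of the outermost constructor of the term in each of its states, the final one included. The \emph{unit price}, where everything costs 1, gives the length of a run as measured in~\cite{H25}. The \emph{zero price} records only success.

We write $s\Downarrow_m$ if the state $s$ succeeds at cost $m$, and $S,M\Downarrow_m T$ if $(S,M,\e)$ runs to $(T,\star,\e)$ at cost $m$. Evaluation is deterministic, and $M;N$ evaluates as $M$ followed by $N$. Placing a memory $R$ underneath a run does not affect its steps, so $S,M\Downarrow_m T$ implies $R\,S,M\Downarrow_m R\,T$. We call this the \emph{frame property}.

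\begin{definition}[Spine reduction]
\emph{Spine reduction} $\to_{\mathsf w}$ applies the rules below, avoiding capture, anywhere except inside the argument $N$ of a push $[N]a.M$. The two rules in the first row are \emph{Beta} and \emph{Next}.
\[
\begin{aligned}
{}[N]a.a\pop x.M&\to\{N/x\}M & \star;M&\to M\\
{}[N]b.a\pop x.M&\to a\pop x.[N]b.M\quad(a\ne b)\qquad & (P;N);M&\to P;(N;M)\\
(a\pop x.N);M&\to a\pop x.(N;M) & ([P]a.N);M&\to[P]a.(N;M)
\end{aligned}
\]
\end{definition}

\begin{definition}[Weak quantitative types]
A \emph{computation type} is $\tau=I\To O$, where the \emph{memory types} $I,O$ are memories of collection types. A \emph{collection type} $\iota=[\tau_1,\dots,\tau_n]$ is a finite multiset of computation types. A \emph{typing context} $\Gamma$ gives each variable a collection type, almost always $\nil$, and \emph{mentions} the variables where it is not $\nil$. Contexts are added pointwise. The rules are:
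\[
\frac{}{x:[\tau]\vdash x:\tau}\qquad
\frac{}{\vdash\star:I\To I}\qquad
\frac{(\Gamma_l\vdash M:\tau_l)_{1\le l\le n}}{\sum_l\Gamma_l\vdash M:[\tau_1,\dots,\tau_n]}
\]
\[
\frac{\Gamma,x:\iota\vdash M:I\To O}{\Gamma\vdash a\pop x.M:I\,\iota_a\To O}\qquad
\frac{\Gamma\vdash N:\iota\quad\Delta\vdash M:I\,\iota_a\To O}{\Gamma+\Delta\vdash[N]a.M:I\To O}
\]
\[
\frac{\Gamma\vdash M:I\To J\quad\Delta\vdash N:J\To O}{\Gamma+\Delta\vdash M;N:I\To O}
\]
The \emph{weight} $m$ of a derivation, shown as $\vdash_m$, is the total price of its skip, pop, push, and sequencing rules. A \emph{typing} is a pair $(\Gamma,\tau)$.
\end{definition}

Unlike~\cite{H25}, we write both sides of $\To$ with the top of the stack on the right. There is no weakening, so a derivable judgement mentions only free variables of its term. Memories are typed entrywise, adding contexts and weights. A closed state $(S,M,K_1\dots K_r)$ is typed with \emph{result type} $J_r$ by derivations of $\vdash S:I$, of $\vdash M:I\To J_0$, and of $\vdash K_l:J_{l-1}\To J_l$ for each $l$. We rely on the following results, numbered as in the extended version of~\cite{H25}.

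\begin{proposition}[Heijltjes]
\label{prop:facts}\leavevmode
\begin{enumerate}
\item[\textup{(F1)}] \textup{(Lemma 9.)} $\Theta\vdash_k\{N/x\}M:\tau$ if and only if there are derivations $\Gamma\vdash_n N:\iota$ and $\Delta,x:\iota\vdash_m M:\tau$ with $\Theta=\Gamma+\Delta$ and $k=n+m$.
\item[\textup{(F2)}] \textup{(Lemma 10, Theorems 11 and 12.)} A closed state succeeds if and only if it is typeable. Its cost is the least weight of its derivations, and is attained at a result type $\nil^g$.
\item[\textup{(F3)}] \textup{(Lemmas 15 and 19.)} Let $M\to_{\mathsf w}N$. Let $\delta$ be the price of the two constructors removed if the step is Beta or Next, and $0$ otherwise. Then $\Gamma\vdash_{n+\delta}M:\tau$ if and only if $\Gamma\vdash_n N:\tau$. For any substitution $\sigma$, we have $S,\sigma M\Downarrow T$ if and only if $S,\sigma N\Downarrow T$.
\item[\textup{(F4)}] \textup{(Proposition 13, Theorem 16.)} A term is typeable if and only if it is spine-normalizing. The spine normal forms $W$ are given by
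\[
W::=a\pop x.W\mid V\qquad\qquad V::=[M]a.V\mid x;W\mid x\mid\star
\]
\end{enumerate}
\end{proposition}

These are proved in~\cite{H25} for the unit price. They hold for every price, because the proofs only regroup rule instances. In (F1), the derivations for $N$ are grafted onto the axioms for $x$. A machine step deletes the last rule in the derivation for the current term, and passes its premises on to the next state, with a graft in the case of a pop. This is reversible and keeps the result type, so the weight of a state is the cost of its run plus the weight of the final memory. A Beta or Next step deletes the two rules of its redex, and the other spine steps permute rules. No other weighted rule is created or lost.

In particular, $\Omega$ has only the collection type $\nil$. By (F1), (F2), and (F4), if $M$ is not spine-normalizing then no closed state $(S,\sigma M,K)$ succeeds.

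\section{Contextual Improvement}
\label{sec:improvement}

This section defines the contextual preorder and its counterpart on types, and proves that the latter is sound. Both depend on a set $B\subseteq A$ of \emph{bottomless} locations, on which we agree not to observe that a term needs a deeper stack. The principal case is $B=\emptyset$, where every dimension on $B$ is zero, and we then omit the subscript $B$.

\begin{definition}[Contextual improvement]
We write $M\lesssim_B N$ if, for every context $C$ that closes both terms, $(\e,C\{M\},\e)\Downarrow_m$ implies $(\Omega^f,C\{N\},\e)\Downarrow_n$ for some $f$ on $B$ and some $n\le m$. We write $M\simeq N$ for $M\lesssim N\lesssim M$.
\end{definition}

At the zero price $\lesssim$ is the usual contextual preorder, and at the unit price it is improvement in machine steps. For example, at the zero price $a\pop x.[x]a.\star\lesssim_B\star$ always holds, and the converse holds just when $a\in B$. It suffices to test terms in the position where they are about to be run.

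\begin{lemma}[Context lemma]
\label{lem:context}
$M\lesssim_B N$ if and only if, for all closed $S$ and $K$ and every substitution $\sigma$ of closed terms for the free variables of $M$ and $N$,
\[
(S,\sigma M,K)\Downarrow_m\quad\text{implies}\quad(\Omega^fS,\sigma N,K)\Downarrow_n\quad\text{for some $f$ on $B$ and $n\le m$.}
\]
\end{lemma}

On types, unused entries at the bottom of the memory are described by \emph{padding}:
\[
(I\To O)^{+f}~=~\nil^f\,I^{+f}\To\nil^f\,O^{+f}
\]
Here $(-)^{+f}$ acts elementwise on collection types, memory types, and contexts. Padding is injective, and padding by $f$ and then by $g$ is padding by $f+g$. It sends each instance of a typing rule to an instance of the same rule. Hence
\begin{equation}
\label{eq:pad}
\Gamma\vdash_m M:\tau\quad\text{implies}\quad\Gamma^{+f}\vdash_m M:\tau^{+f}.
\end{equation}

\begin{definition}[Inclusion of typings]
We write $M\subseteq_B N$ if $\Gamma\vdash_m M:\tau$ always implies $\Gamma^{+f}\vdash_n N:\tau^{+f}$ for some $f$ on $B$ and some $n\le m$.
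\end{definition}

\begin{lemma}[Inclusion implies improvement]
\label{lem:sound}
If $M\subseteq_B N$ then $M\lesssim_B N$.
\end{lemma}

\begin{proof}
Let $(S,\sigma M,K)\Downarrow_m$. By (F2) this state has a derivation of weight $m$. By (F1) it splits into a derivation $\Gamma\vdash M:\tau$ and derivations for $S$, for $K$, and for each $\sigma x:\Gamma(x)$. Replace the first by $\Gamma^{+f}\vdash N:\tau^{+f}$, pad the others by~\eqref{eq:pad}, and type $\Omega^f$ by $\nil^f$ with weight zero. By (F1) this types $(\Omega^fS,\sigma N,K)$ with weight at most $m$. Conclude by (F2) and Lemma~\ref{lem:context}.
\end{proof}

\section{Spine Simulation}
\label{sec:spine}

We next compare terms through their spine normal forms. By (F4), such a form is
\[
\pop{X_0}.[P_0].\bigl(y_1;\pop{X_1}.[P_1].\bigl(y_2;\ \cdots\ (y_k;\pop{X_k}.[P_k].\star)\cdots\bigr)\bigr)
\]
for patterns $X_j$ and memories of terms $P_j$, except that a final $y_k;\star$ may appear as $y_k$. Within each $\pop{X_j}$ or $[P_j]$, different locations may be interleaved in any way.

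\begin{definition}[Spines]
The \emph{spine} of the above normal form is the sequence
\[
\mathbf s=(X_0,P_0,y_1,X_1,P_1,\dots,y_k,X_k,P_k).
\]
The pairs $(X_j,P_j)$ are its \emph{blocks}, the entries of the $P_j$ its \emph{arguments}, and the $y_j$ its \emph{heads}. An \emph{expansion} of $\mathbf s$ replaces each block by $(Z_jX_j,\,Z_jP_j)$, where $Z_j$ is a possibly empty pattern of fresh variables. The expansion is \emph{on} $B$ if every $|Z_j|$ is.

For each spine-normalizing $M$, fix a spine reduction to a normal form $W$, and let $\spn(M)$ be the spine of $W$. The \emph{toll} $c(M)$ is the total price of the constructors removed by Beta and Next steps in this reduction, and of the constructors of $W$ outside its arguments.
\end{definition}

A pattern binds in everything to its right. Pattern variables may be renamed, and are kept distinct from each other and from all free variables under discussion. The results below hold for any choice of the fixed reductions.

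To \emph{execute} a spine on a closed memory under a closing substitution $\sigma$, do the following for $j=0,\dots,k$. Pop entries into $X_j$ and extend $\sigma$ accordingly, push $\sigma P_j$, and, if $j<k$, evaluate $\sigma y_{j+1}$ on the current memory. Note that an expanded block acts as the original one whenever the memory is high enough for its pattern.

\begin{lemma}[Evaluation along the spine]
\label{lem:execute}
Let $M$ be spine-normalizing, and let $S$ and $\sigma M$ be closed. Then $S,\sigma M\Downarrow_m T$ if and only if executing $\spn(M)$ on $S$ under $\sigma$ ends with $T$, and $m$ is $c(M)$ plus the cost of evaluating the heads.
\end{lemma}

Typings have a similar description. For $\Gamma$ not mentioning pattern variables, write $\Gamma\vdash_w\mathbf s:I\To O$ if there are memory types $J_j,\xi_j,\pi_j$ with $|\xi_j|=|X_j|$, and derivations $\Delta_j\vdash P_j:\pi_j$ of total weight $w$, such that $I=J_0\,\xi_0$, $O=J_k\,\pi_k$, and
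\begin{equation}
\label{eq:spine}
\Gamma+\sum_{j=0}^k(X_j:\xi_j)~=~\sum_{j=0}^k\Delta_j+\sum_{j=1}^k\bigl(y_j:[J_{j-1}\,\pi_{j-1}\To J_j\,\xi_j]\bigr).
\end{equation}
Thus $J_j$ types the part of the memory that block $j$ leaves alone. The \emph{size} $\size{-}$ of a type or context is its number of occurrences of $\To$, and that of a typing is $\size\Gamma+\size\tau$. Padding preserves size.

\begin{lemma}[Typing along the spine]
\label{lem:spine}\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For spine-normalizing $M$, we have $\Gamma\vdash_m M:\tau$ if and only if $\Gamma\vdash_{m-c(M)}\spn(M):\tau$.
\item[\textup{(b)}] Let $\mathbf s'$ be an expansion of $\mathbf s$ on $B$. If $\Gamma\vdash_w\mathbf s':\tau$ then $\Gamma\vdash_w\mathbf s:\tau$. If $\Gamma\vdash_w\mathbf s:\tau$ then $\Gamma^{+f}\vdash_w\mathbf s':\tau^{+f}$ for some $f$ on $B$.
\item[\textup{(c)}] The data for $\Gamma\vdash_w\mathbf s:\tau$ satisfy $k+\sum_j(\size{\Delta_j}+\size{\pi_j})<\size\Gamma+\size\tau$.
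\end{enumerate}
\end{lemma}

Two spines \emph{match} if, after renaming, they have the same number of blocks, the same patterns, the same heads, and the same dimensions $|P_j|$. Their arguments then correspond by position.

\begin{definition}[Spine simulation]
A relation $\mathcal R$ on terms is a \emph{$B$-simulation} if, whenever $M\mathrel{\mathcal R}N$ and $M$ is spine-normalizing:
\begin{enumerate}
\item $N$ is spine-normalizing and $c(N)\le c(M)$;
\item some expansion of $\spn(M)$ on $B$ matches some expansion of $\spn(N)$ on $A$, with corresponding arguments related by $\mathcal R$.
\end{enumerate}
We write $M\sqsubseteq_B N$ if some $B$-simulation relates $M$ to $N$.
\end{definition}

\begin{lemma}[Simulation implies inclusion]
\label{lem:simulation}
If $M\sqsubseteq_B N$ then $M\subseteq_B N$.
\end{lemma}

\begin{proof}
Let $\Gamma\vdash_m M:\tau$. We use induction on the size of $(\Gamma,\tau)$, for all pairs $M\sqsubseteq_B N$ at once. By (F4), $M$ is spine-normalizing. Let $\mathbf s$ and $\mathbf s'$ be the matching expansions for $M$ and $N$. Lemma~\ref{lem:spine}(a,b) gives $\Gamma^{+f}\vdash_{m-c(M)}\mathbf s:\tau^{+f}$ with $f$ on $B$.

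This judgement comprises finitely many derivations $\Delta\vdash Q:\theta$ of computation types for arguments $Q$ of $\mathbf s$. By Lemma~\ref{lem:spine}(c), each $(\Delta,\theta)$ is smaller than $(\Gamma,\tau)$. By induction, the corresponding argument $Q'$ of $\mathbf s'$ has a derivation $\Delta^{+g}\vdash Q':\theta^{+g}$ of no greater weight, with $g$ on $B$. By~\eqref{eq:pad} we may use one $g$ for all of them.

Now pad equation~\eqref{eq:spine} by $g$, taking $\nil^gJ_j^{+g}$, $\xi_j^{+g}$, and $\pi_j^{+g}$ as the new data. This gives $\Gamma^{+(f+g)}\vdash_w\mathbf s':\tau^{+(f+g)}$ with $w\le m-c(M)$. By Lemma~\ref{lem:spine}(b,a), $N$ has this typing with weight $w+c(N)\le m$.
\end{proof}

\section{Separation}
\label{sec:separation}

It remains to turn a failure of simulation into a distinguishing program. The difficulty is that a variable may be called many times along a spine, and must respond differently each time, while the term under test has access to every location. We therefore store each response underneath the part of a stack that the current block touches. A variable is replaced by a \emph{probe}, which retrieves it:
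\[
\mathsf{peek}_{b,n}~=~b\pop{u_1}\dots b\pop{u_n}.[u_n]b\dots[u_1]b.u_n
\]
This restores the memory and then runs the entry at depth $n$ of stack $b$, where the top has depth 1. Its overhead depends only on $b$ and $n$.

For $D\ge1$, a substitution $\rho$ with finite domain is \emph{$(b,D)$-spaced} if $\rho x=\mathsf{peek}_{b,d(x)}$, where the numbers $d(x)$ are at least $D$ and differ pairwise by at least $D$. Such a substitution can be extended to finitely many further variables, and it is also $(b,D')$-spaced for $1\le D'\le D$.

\begin{definition}[Separation]
A \emph{test} $(S,G)$ is a closed memory with a closed term. It \emph{separates} the closed term $V$ from the closed term $V'$ if $S,(V;G)\Downarrow_m\e$ for some $m$, and for every $f$ on $B$,
\[
\Omega^fS,(V';G)\Downarrow_n T\quad\text{implies}\quad T=\Omega^f\text{ and }n>m.
\]
A term $M$ is \emph{separable} from $N$ if there are $b$ and $D$ such that, for every $(b,D)$-spaced $\rho$ defined on the free variables of $M$ and $N$, some test separates $\rho M$ from $\rho N$.
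\end{definition}

Thus $V'$ either fails the test or passes it at a higher cost. A test clears up after itself, so it can be repeated to magnify a difference in cost.

\begin{lemma}[Inseparability is a simulation]
\label{lem:separation}
Suppose $|A|\ge2$ or $B=A$. Then the relation ``$M$ is not separable from $N$'' is a $B$-simulation.
\end{lemma}

\begin{proof}
Let $M$ be spine-normalizing. We first build a test that $M$ passes, then compare the two spines, and finally show that each way of violating the simulation conditions makes $M$ separable from $N$.

\medskip\noindent\case{The test.}
Let $\mathbf s=(X_0,P_0,y_1,\dots,X_k,P_k)$ be an expansion of $\spn(M)$, and put $y_{k+1}=e$ for a fresh variable $e$. Let $D$ exceed the number of arguments of $\mathbf s$. Take any $(b,D)$-spaced $\rho$ on the free variables of $M$ and $N$, and extend it to $e$ and the pattern variables of $\mathbf s$. Let $L$ be the largest of the numbers $d(x)$.

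Take a fresh pattern $Y$ of $L$ variables on $b$, and fresh patterns $U_j$ of dimension $|P_j|$. Let $E_j$ be a term with free variables in $U_j$, the \emph{experiment} for block $j$, which is $\star$ unless stated otherwise. Put $S_{k+1}=\e$, and for $j=k,\dots,0$ define
\[
H_j=\pop{Y\,U_j}.(E_j;[S_{j+1}].\star)\qquad\qquad S_j=F_j\,(\rho X_j).
\]
Here $F_j$ has $L$ entries, all on $b$. The entry at depth $d(y_{j+1})-|P_j|(b)$ is $H_j$, and the others are $\Omega$. That depth lies between $1$ and $L$ by the choice of $D$. The test is $(S_0,\rho e)$. For all closed memories $R$ and $Q$ with $|Q|=|P_j|$, it has the following property.
\begin{quote}
$(\dagger)$\quad On the memory $R\,F_j\,Q$, the probe $\rho y_{j+1}$ runs $H_j$. This clears the memory down to $R$, evaluates $\{Q/U_j\}E_j$, and pushes $S_{j+1}$. Apart from the experiment, the cost is independent of $R$ and $Q$.
\end{quote}
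Block $j$ of $\mathbf s$ takes $R\,S_j$ to $R\,F_j\,(\rho P_j)$, binding $X_j$ just as $\rho$ does. By Lemma~\ref{lem:execute} and $(\dagger)$ we get $S_0,(\rho M;\rho e)\Downarrow\e$, provided each $\{\rho P_j/U_j\}E_j$ takes $\e$ to $\e$.

If $N$ is not spine-normalizing, then $\rho N$ never succeeds, and this test shows that $M$ is separable from $N$.

\medskip\noindent\case{Comparing the spines.}
Suppose then that $N$ has a spine. Mark its components by primes, and put $y'_{k'+1}=e$. Starting from $\spn(M)$ and $\spn(N)$, treat the blocks $j=0,1,\dots$ in turn.
\begin{enumerate}
\item If $|X'_j|(a)>|X_j|(a)$ for some $a\notin B$, stop with an \emph{underflow}.
\item Otherwise, expand the block of $M$ on $B$, and that of $N$ on $A$, until their patterns have equal dimension. Rename so that $X_j=X'_j$.
\item If $y_{j+1}\ne y'_{j+1}$ or $|P_j|\ne|P'_j|$, stop with a \emph{mismatch}.
\item If $y_{j+1}=e$, stop: the spines match. Otherwise continue with block $j+1$.
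\end{enumerate}
Let $\mathbf s$ and $\mathbf s'$ be the resulting expansions. We use the test for $\mathbf s$, with $D$ also exceeding the number of arguments of $\mathbf s'$. The location $b$ is chosen below, independently of $\rho$.

Let $f$ be on $B$, and suppose the comparison stopped at block $j$. The earlier blocks match. So by Lemma~\ref{lem:execute} and $(\dagger)$, with trivial experiments, the evaluation of $\rho N;\rho e$ on $\Omega^fS_0$ arrives at block $j$ with the memory $\Omega^fS_j$.

\begin{itemize}
\item\case{Underflow case:}
Since $a\notin B$, we have $|A|\ge2$. Choose $b\ne a$. The memory $\Omega^fF_j\,(\rho X_j)$ then has only $|X_j|(a)$ entries on $a$, so block $j$ of $N$ fails.

\item\case{Mismatch case:}
If $y_{j+1}=y'_{j+1}$, choose $b$ with $|P_j|(b)\ne|P'_j|(b)$. Otherwise choose any $b$. Block $j$ of $N$ leaves the memory $\Omega^fF_j\,(\rho P'_j)$. The probe $\rho y'_{j+1}$ then runs the entry of $F_j$ at depth $d(y'_{j+1})-|P'_j|(b)$, which lies between $1$ and $L$. This is not the depth of $H_j$: for equal heads by the choice of $b$, and for different heads by the spacing of $\rho$. So the entry is $\Omega$, and the evaluation diverges.

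\item\case{Toll case:}
Suppose the spines match and $c(N)>c(M)$. Choose any $b$. The evaluation for $N$ ends with $\Omega^f$. By Lemma~\ref{lem:execute} and $(\dagger)$, it costs exactly $c(N)-c(M)$ more than that for $M$.

\item\case{Argument case:}
Suppose the spines match, and an argument $Q$ in $P_j$ is separable from the corresponding $Q'$ in $P'_j$, with parameters $b$ and $D'$. Use this $b$, and take $D\ge D'$. Then some test $(S',G')$ separates $\rho Q$ from $\rho Q'$. Let $m'$ be its cost for $\rho Q$.

All successful evaluations of $\rho Q';G'$ on memories $\Omega^gS'$, with $g$ on $B$, have the same cost $n'>m'$. Indeed, by the frame property those for $g$ and $g'$ both have the cost of that for $g+g'$. Choose $r\ge1$ with $r(n'-m')>c(M)-c(N)$, or $r=1$ if there is no such evaluation. Let $u$ be the variable of $U_j$ in the position of $Q$, and let $E_j$ be the sequence of $r$ copies of $[S'].(u;G')$.

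With $\rho Q$ for $u$, this experiment takes $\e$ to $\e$, so $M$ passes the test. With $\rho Q'$ for $u$, on the memory $\Omega^f$, it either does not succeed or returns $\Omega^f$. In the second case the whole evaluation for $N$ ends with $\Omega^f$, and its cost exceeds that for $M$ by $c(N)-c(M)+r(n'-m')>0$.
\end{itemize}
In each case $M$ is separable from $N$. So if it is not, then the spines match, $c(N)\le c(M)$, and no argument is separable from its counterpart, as required.
\end{proof}

This closes the circle of implications.

\begin{theorem}[Weak types characterize improvement and spine simulation]
\label{thm:main}
Let $B\subseteq A$, and suppose $|A|\ge2$ or $B=A$. For every price and all terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item the typings of $M$ are included in those of $N$: $M\subseteq_B N$;
\item $N$ simulates $M$: $M\sqsubseteq_B N$;
\item $N$ improves $M$ in every context: $M\lesssim_B N$.
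\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:simulation} takes 2 to 1, and Lemma~\ref{lem:sound} takes 1 to 3. Assume 3. If a test $(S,G)$ separated $\rho M$ from $\rho N$, then $(S,\rho M,G)$ would succeed, while $(\Omega^fS,\rho N,G)$ with $f$ on $B$ could succeed only at a higher cost. This contradicts Lemma~\ref{lem:context}. So $M$ is not separable from $N$, and Lemma~\ref{lem:separation} gives 2.
\end{proof}

Take $B=A$ and $N=\Omega$. The three statements then say that $M$ has no type, that $M$ has no spine normal form, and, by Lemma~\ref{lem:context}, that no instance of $M$ evaluates on any memory. (A successful run with free variables stays successful when they are replaced by $\star$.) Their equivalence is~\cite[Theorem~20]{H25}.

\section{A Single Location}
\label{sec:single}

Theorem~\ref{thm:main} leaves out one case, $|A|=1$ with $B=\emptyset$. The underflow case of the proof needs one stack to be nearly empty while another holds the responses. This section shows that the need is real, and gives a characterization by types that does without it. When there is only one location we omit it from the notation.

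\begin{proposition}[Two locations are necessary]
\label{prop:counter}
Let $|A|=1$. For every price, the terms
\[
M=[\star].\pop z.[z].(x;x)\qquad\qquad N=[\star].(x;\pop z.[z].x)
\]
satisfy $M\simeq N$ but not $M\subseteq N$, and hence not $M\sqsubseteq N$.
\end{proposition}

\begin{proof}
Substitute a closed term $V$ for $x$. On a stack $S$, both terms evaluate $V$ on $S\,\star$, giving some $U$, and then evaluate $V$ on $U$. Besides this, each performs two pushes, a pop, and a sequencing. The only difference is that $N$ fails if $U=\e$. But if $M$ succeeds with $U=\e$, then $\e,V\Downarrow T$ for some $T$, and the frame property gives $U=S\star T\ne\e$, a contradiction. So $M\simeq N$ by Lemma~\ref{lem:context}.

On the other hand, $x:[\,\nil^1\To\e,\ \e\To\e\,]\vdash M:\e\To\e$. The term $N$ lacks this typing, since its first $x$ needs a type with non-empty output. The last claim follows by Lemma~\ref{lem:simulation}.
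\end{proof}

With two locations, equivalence of normal forms is a direct comparison of trees (Corollary~\ref{cor:trees} below). With one, no polynomial-time comparison exists unless $\mathrm P=\mathrm{NP}$. Here a \emph{normal form} is a term with no redex anywhere.

\begin{proposition}[Hardness]
\label{prop:hard}
For $|A|=1$ and the zero price, deciding $M\simeq N$ for normal forms is coNP-hard.
\end{proposition}

\begin{proof}
We reduce positive one-in-three satisfiability, which is NP-complete~\cite{Schaefer}, to inequivalence. An instance consists of three-element sets $\gamma_1,\dots,\gamma_r\subseteq\{1,\dots,q\}$. It asks for $n_1,\dots,n_q\in\{0,1\}$ with $\sum_{i\in\gamma_l}n_i=1$ for every $l$.

Translate words over the letters $x_1,\dots,x_{q+1}$, $\mathsf{drop}$, and $\mathsf{check}$ into terms that perform the letters in order:
\[
\overline{\e}=\star\qquad
\overline{x_i\,w}=x_i;\overline w\qquad
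\overline{\mathsf{drop}\,w}=\pop z.\overline w\qquad
\overline{\mathsf{check}\,w}=\pop z.[z].\overline w
\]
Let $u_i=x_1\dots x_i$. Let $v_l$ consist of the words $u_i$ for $i\in\gamma_l$, followed by $\mathsf{drop}$. Put
\[
w_1=v_r\dots v_1\,u_{q+1}\qquad w_2=u_{q+1}\,v_1\dots v_r\qquad
M=\overline{w_1w_2}\qquad N=\overline{w_1\,\mathsf{check}\,w_2}.
\]
These are normal forms of polynomial size. By Lemma~\ref{lem:context} they are inequivalent exactly when, under some closed substitution, $w_1$ takes some stack to $\e$ and $w_2$ succeeds on $\e$.

Suppose this happens. Each $u_i$ is a prefix of $w_2$, so it takes $\e$ to a stack of some height $n_i$. By the frame property it raises every stack by $n_i$. As $w_1$ ends on $\e$, we have $n_{q+1}=0$. Put $h_l=\sum_{l'\le l}\bigl((\sum_{i\in\gamma_{l'}}n_i)-1\bigr)$. The height after $v_l$ in $w_2$ is $h_l$, and the height before $v_l$ in $w_1$ is $-h_l$. So every $h_l$ is zero and every $\gamma_l$ sums to 1. The numbers $\min(n_i,1)$ then solve the instance.

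Conversely, given a solution, put $n_0=n_{q+1}=0$. Let $x_i$ pop $n_{i-1}$ entries and push $n_i$ copies of $\star$. Then $u_{q+1}$ and every $v_l$ take $\e$ to $\e$, and hence so do $w_1$ and $w_2$.
\end{proof}

The typing in Proposition~\ref{prop:counter} asks of $x$ what no closed term can do. We now show that this is the only obstruction.

\begin{definition}[Realizable typings]
A typing $(\Gamma,I\To O)$ is \emph{realizable} if each $\Gamma(x)$, each entry of $I$, and $O\To\e$ is the type of some closed term.
\end{definition}

\begin{proposition}[Decidability]
\label{prop:decidable}
It is decidable whether a typing is realizable.
\end{proposition}

The plan is to apply Theorem~\ref{thm:main} with $B=A$, where it always holds, and then to remove the padding. A computation type is \emph{assigned} in a derivation if it is the type of a term in one of its judgements. It is \emph{$f$-padded} if it has the form $\theta^{+f}$.

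\begin{lemma}[Unused padding]
\label{lem:unpad}
Suppose the closed state $(S,V,K)$ succeeds. In any derivation for $(\Omega^fS,V,K)$ with result type $\nil^f$, every assigned type is $f$-padded.
\end{lemma}

\begin{proof}
By induction on the length of the run from $(S,V,K)$. Let $I\To J$ be the type of $V$, and consider first the types assigned in all other judgements. If the state is final, its memory has type $\nil^f$ and there are none. Otherwise $(\Omega^fS,V,K)$ takes the same step as $(S,V,K)$. As described after Proposition~\ref{prop:facts}, we get a derivation for the next state by deleting the last rule for $V$ and regrouping or grafting the rest. All the other types are still assigned there, so they are $f$-padded by induction.

Since $\Omega$ has only the type $\nil$, we have $I=\nil^fI'$ where $I'$ types $S$. The elements of the collections in $I'$ are assigned to entries of $S$, so they are $f$-padded. The type $J$ is either $\nil^f$ or the input side of the $f$-padded type of the first term of $K$. Hence $I\To J$ is $f$-padded too.
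\end{proof}

\begin{theorem}[Realizable typings characterize improvement]
\label{thm:realizable}
For every non-empty $A$, every price, and all terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item if $\Gamma\vdash_m M:\tau$ and $(\Gamma,\tau)$ is realizable, then $\Gamma\vdash_n N:\tau$ for some $n\le m$;
\item $M\lesssim N$.
\end{enumerate}
\end{theorem}

\begin{proof}
From 1 to 2, repeat the proof of Lemma~\ref{lem:sound} with $f=0$, starting from a derivation with result type $\nil^g$. The typing $(\Gamma,I\To O)$ that it uses for $M$ is realizable. Indeed, $\sigma$ and $S$ inhabit $\Gamma$ and $I$, and the terms of $K$ in sequence, followed by $\pop Y.\star$ with $|Y|=g$, inhabit $O\To\e$.

From 2 to 1, let $\Gamma\vdash_m M:\tau$ with $\tau=I\To O$ be realizable. Choose closed $\sigma x:\Gamma(x)$ for the free variables of $M$ and $N$, and closed $S:I$ and $G:O\To\e$. The state $(S,\sigma M,G)$ is typeable, so it succeeds. By Lemma~\ref{lem:context}, so does $(S,\sigma N,G)$.

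Since $M\lesssim N$ implies $M\lesssim_A N$, Theorem~\ref{thm:main} gives a derivation $\mathcal D$ of $\Gamma^{+f}\vdash_n N:\tau^{+f}$ with $n\le m$. Combine it with the derivations for $\sigma$, $S$, and $G$, padded by $f$. This types $(\Omega^fS,\sigma N,G)$ with result type $\nil^f$, and every type assigned in $\mathcal D$ is assigned there. By Lemma~\ref{lem:unpad}, all these types are $f$-padded.

The collections in the contexts and argument premises of $\mathcal D$ consist of assigned types. We may therefore replace $\theta^{+f}$ by $\theta$ in every judgement. As padding is injective, and the memory types on both sides of each assigned type lose the same bottom part $\nil^f$, each rule instance remains valid. This gives $\Gamma\vdash_n N:\tau$.
\end{proof}

\section{Spine Trees and the \texorpdfstring{$\lambda$}{Lambda}-Calculus}
\label{sec:trees}

We end with three consequences. Define the \emph{spine tree} of $M$ coinductively. It is $\bot$ if $M$ is not spine-normalizing. Otherwise it is $\spn(M)$, labelled with $c(M)$, with each argument replaced by its own spine tree.

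\begin{corollary}[Equivalence is equality of trees]
\label{cor:trees}
For $|A|\ge2$, we have $M\simeq N$ if and only if $M$ and $N$ have the same spine tree, up to renaming of bound variables.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $\simeq$ is mutual $\emptyset$-similarity. Equality of trees is a $\emptyset$-simulation. Conversely, let $M\sqsubseteq N\sqsubseteq M$. Either both trees are $\bot$, or the tolls are equal and each pattern of one spine is at least as high as the corresponding pattern of the other. In the latter case the spines match without expansion, and corresponding arguments are again mutually similar.
\end{proof}

Termination in~\cite[Theorem~20]{H25} means success on \emph{some} input, which is spine normalization. Taking this as the observation gives the case $B=A$.

\begin{corollary}[Observing spine normalization]
At the zero price, $M\subseteq_A N$ if and only if, for every context $C$, spine normalization of $C\{M\}$ implies that of $C\{N\}$.
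\end{corollary}

\begin{proof}
From left to right, take a derivation for $C\{M\}$ and pad it by a sufficiently large $f$. Its finitely many subderivations for $M$ can then be replaced by derivations for $N$, and (F4) applies.

From right to left, by Theorem~\ref{thm:main} it suffices to prove $M\lesssim_A N$. Let $C$ close both terms, let $C\{M\}$ succeed on $\e$, and put $V=C\{N\}$. For every $f$ the term $[\Omega^f].C\{M\}$ succeeds, so it is spine-normalizing, and hence $[\Omega^f].V$ is typeable. Taking $f=0$, we see that $V$ has a spine. Taking $f=|X_0|$, we get a typing of this spine with $\xi_0=\nil^f$. If $k\ge1$, then $y_1$ is in $X_0$ because $V$ is closed, contradicting~\eqref{eq:spine}. So $k=0$, and $V$ succeeds on $\Omega^f$ by Lemma~\ref{lem:execute}.
\end{proof}

Pure $\lambda$-terms embed on any fixed location by $\lambda x.M=\pop x.M$ and $M\,N=[N].M$. For them, one location is enough.

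\begin{corollary}[B\"ohm trees]
At the zero price, for every non-empty $A$, pure $\lambda$-terms satisfy $M\simeq N$ if and only if they have the same B\"ohm tree.
\end{corollary}

\begin{proof}
The spine normal forms among $\lambda$-terms are the head normal forms, with spines $(X,P,y,\e,\e)$. Equality of B\"ohm trees is thus a $\emptyset$-simulation, and implies $\simeq$ by Lemmas~\ref{lem:simulation} and~\ref{lem:sound}. For $|A|\ge2$ the converse is Corollary~\ref{cor:trees}.

Let $|A|=1$, and write $M^\circ$ for $M$ with $\star$ substituted for all free variables. Relate $\lambda$-terms $M$ and $N$ when $M\sqsubseteq_A N$ and $M^\circ\simeq N^\circ$. Equivalent terms are related, by Theorem~\ref{thm:main} and Lemma~\ref{lem:context}.

Now $M^\circ$ succeeds on $\star^n$ exactly when $M$ has a head normal form with at most $n$ abstractions. So two related terms either both lack a head normal form, or have one with the same number $n$ of abstractions. In the latter case their matching expansions add equally many variables on both sides. The spines themselves therefore match, with argument stacks $P$ and $P'$ related entrywise by $\sqsubseteq_A$. On $\star^n$, the terms $M^\circ$ and $N^\circ$ return $P^\circ$ and $(P')^\circ$. A continuation can pop these and run a chosen entry on any memory and with any continuation. By Lemma~\ref{lem:context}, corresponding entries are equivalent. Hence corresponding arguments are related again, and the B\"ohm trees are equal.
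\end{proof}

\section{Conclusion}

The weak quantitative types of the FMC determine the behaviour and the cost of a term in every context. With two locations, every distinction made by the types is also made by a program. With one location, programs make exactly the distinctions that realizable typings make.

Three questions are not settled here. The first is whether equivalence of normal forms is decidable for a single location, where Proposition~\ref{prop:hard} gives only a lower bound. The second concerns contexts that obey the discipline of a particular effect, such as keeping a memory cell at depth one. Inclusion of typings remains sound for these, but our tests do not obey such restrictions. The third is whether a similar characterization exists for the strong type system of~\cite{H25}, with strong normalization as the observation.

\appendix

\section{Proofs for Section~\ref{sec:improvement}: Contextual Improvement}

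\begin{proof}[Proof of Lemma~\ref{lem:context}]
Let $x_1,\dots,x_q$ list the free variables of $M$ and $N$. From left to right, given $S$, $\sigma$, and $K=K_1\dots K_r$, pick $a\in A$ and put
\[
C_\sigma=[\sigma x_1]a.a\pop{x_1}\dots[\sigma x_q]a.a\pop{x_q}.\{\}
\qquad
C=[S].\bigl((\cdots(C_\sigma;K_1);\cdots);K_r\bigr).
\]
For $Q\in\{M,N\}$ and any $R$, the state $(R,C\{Q\},\e)$ runs to $(R\,S,\sigma Q,K)$, at a cost independent of $Q$ and $R$. The claim follows.

From right to left, extend the syntax with holes $\Box(Q_1,\dots,Q_q)$, on which substitution acts componentwise. For an extended term or state $s$, obtain $s\{M\}$ by replacing each hole $\Box(\vec Q)$ by $\{\vec Q/\vec x\}M$, from the inside out, and likewise $s\{N\}$. These operations commute with substitution. Call a state \emph{good for $m$} if it succeeds at cost at most $m$ once some $\Omega^f$, with $f$ on $B$, is placed underneath its memory.

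We show for closed $s$ that if $s\{M\}\Downarrow_m$ then $s\{N\}$ is good for $m$. The lemma is the case $s=(\e,C\{\Box(\vec x)\},\e)$. The induction is first on the length of the run of $s\{M\}$. It is second on the size of the current term of $s$ if that term is a hole, counting $0$ if it is not.
\begin{itemize}
\item\case{Constructor case:}
Suppose the current term is not a hole. It is not a variable, since $s$ is closed. If $s$ is final, so is $s\{N\}$, with the same cost. Otherwise $s$ takes a step to some $s'$. This induces steps of equal price from $s\{M\}$ to $s'\{M\}$ and from $s\{N\}$ to $s'\{N\}$, also with further entries underneath. Apply the inductive hypothesis to $s'$.
\item\case{Hole case:}
Let $s=(S,\Box(\vec Q),K)$, and put $s'=(S,\{\vec Q/\vec x\}M,K)$. Then $s'\{M\}=s\{M\}$, and the current term of $s'$ is either not a hole or one of the $Q_i$. By induction, $s'\{N\}=(S\{N\},\sigma M,K\{N\})$ is good for $m$, where $\sigma x_i=Q_i\{N\}$. By the assumption on $M$ and $N$, so is $(S\{N\},\sigma N,K\{N\})=s\{N\}$.\qedhere
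\end{itemize}
\end{proof}

\section{Proofs for Section~\ref{sec:spine}: Spine Simulation}

\begin{proof}[Proof of Lemma~\ref{lem:execute}]
On a spine normal form, the machine performs exactly the stated execution, meeting each constructor outside the arguments once. Whether the form ends in $y_k$ or in $y_k;\star$ affects only the toll. A step $M\to_{\mathsf w}M'$ leaves the result of evaluation unchanged, by (F3). By (F1) and (F3), the weights of the derivations for $(S,\sigma M,\e)$ are those for $(S,\sigma M',\e)$ increased by $\delta$. So the costs differ by $\delta$, by (F2). Summing along the fixed reduction gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
(a) By (F3) it suffices to treat a spine normal form $W$. Its derivations have one rule for each constructor outside the arguments, which accounts for the weights. Since $y_k$ and $y_k;\star$ have the same typings, we may assume that $W$ ends in $\star$.

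The pop rules of the first block give $I=J_0\,\xi_0$ and add $X_0:\xi_0$ to the context. Its push rules give $\Delta_0\vdash P_0:\pi_0$, and leave the rest of $W$ to be typed with $J_0\,\pi_0\To O$. We continue by induction on $k$.
\begin{itemize}
\item\case{Unit case:}
If $k=0$, the rest is $\star$. The remaining conditions are $O=J_0\,\pi_0$ and $\Gamma+(X_0:\xi_0)=\Delta_0$, as claimed.
\item\case{Sequencing case:}
If $k>0$, the rest is $y_1;W'$. The remaining conditions are a derivation $\Gamma'\vdash W':I'\To O$ and the equation
\[
\Gamma+(X_0:\xi_0)=\Delta_0+(y_1:[J_0\,\pi_0\To I'])+\Gamma'.
\]
By induction $I'=J_1\,\xi_1$, and combining this equation with~\eqref{eq:spine} for $W'$ gives~\eqref{eq:spine} for $W$. Conversely, given~\eqref{eq:spine} for $W$, let $\Gamma'$ be the sum of the right-hand summands that belong to $W'$, with the variables of $X_1,\dots,X_k$ removed. Those variables are not mentioned in $\Delta_0$ and differ from $y_1$. So~\eqref{eq:spine} splits into the displayed equation and~\eqref{eq:spine} for $W'$.
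\end{itemize}

(b) A derivation of $Z_j:\zeta_j$ has context $Z_j:\zeta_j$ and weight zero. The variables of $Z_j$ occur in no other argument and are not heads. So in a typing of $\mathbf s'$, equation~\eqref{eq:spine} forces $Z_j$ to have the same type $\zeta_j$ in the pattern as among the arguments. Removing $Z_j$ and replacing $J_j$ by $J_j\,\zeta_j$ gives the same typing of $\mathbf s$.

For the other direction, pad the typing of $\mathbf s$ by $f=\sum_j|Z_j|$. The untouched part $\nil^fJ_j^{+f}$ can then be written as $J'_j\,\zeta_j$ with $|\zeta_j|=|Z_j|$. Use $J'_j$ as the new untouched part, and give $Z_j$ the type $\zeta_j$ on both sides of~\eqref{eq:spine}.

(c) Take sizes in~\eqref{eq:spine}, and cancel $\size{\xi_j}$ for $j\ge1$. This gives
\[
\size\Gamma+\size{\xi_0}~\ge~k+\sum_{j\le k}\size{\Delta_j}+\sum_{j<k}\size{\pi_j}.
\]
The claim follows since $\size\tau\ge1+\size{\xi_0}+\size{\pi_k}$.
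\end{proof}

\section{Proofs for Section~\ref{sec:single}: A Single Location}

\begin{proof}[Proof of Proposition~\ref{prop:decidable}]
Call a finite list of typings $(\Gamma_l,\tau_l)$ \emph{satisfiable} if a single term has all of them. By (F1), any free variable of that term not mentioned in some $\Gamma_l$ may be replaced by $\star$. Realizability is thus a finite conjunction of satisfiability problems with empty contexts. We decide satisfiability by recursion on the largest size of a typing in the list. The empty list is satisfiable.

A term that satisfies a non-empty list has a spine, and Lemma~\ref{lem:spine}(a) gives data $J_j,\xi_j,\pi_j,\Delta_j$ for each $l$. By Lemma~\ref{lem:spine}(c), $k$ is less than the size of $(\Gamma_l,\tau_l)$. By~\eqref{eq:spine}, the type used for the head $y_j$ is an element of a collection in $\Gamma_l$, or in some $\xi_{j'}$ with $j'<j$. It follows by induction on $j$ that all the memory types $J_j\,\xi_j$ and $J_j\,\pi_j$ occur in $\Gamma_l$ or $\tau_l$. Moreover, each head is a pattern variable or is mentioned in $\Gamma_l$.

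Up to renaming, we can therefore list finitely many candidates for the following: the number $k$, the patterns, the heads, and the dimensions $|P_j|$; and, for each $l$, the types $J_j,\xi_j,\pi_j$ and a context for each element of each collection in $\pi_j$, subject to $\tau_l=J_0\,\xi_0\To J_k\,\pi_k$ and~\eqref{eq:spine}. Discard the candidates that use a pattern variable outside its scope.

Each remaining candidate gives every argument position a finite list of typings, all smaller than the largest original one by Lemma~\ref{lem:spine}(c). If the original list is satisfiable, then for some candidate all these lists are. Conversely, take terms that satisfy them, and replace their unmentioned free variables by $\star$. Inserted as arguments, they give a spine normal form that satisfies the original list by Lemma~\ref{lem:spine}(a).
\end{proof}

\end{document}
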